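\documentclass[aps,prl,twocolumn,showpacs]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Universal Laws of Ring Intermittency at the Boundary of Phase Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The statistics of ring intermittency are derived from the equations of motion, for oscillators whose chaotic fluctuations are fast compared with their beat. The result is a universal law with two parameters, the scaled coupling strength and the Floquet multiplier of the ring. The slip probability is an error function of the coupling, and the laminar lengths follow an explicit mixture of geometric distributions. The accepted exponential law is the limit of zero multiplier. Otherwise it overestimates the decay rate, by a factor that we bound sharply. At large detuning ring intermittency develops the $-3/2$ power law usually attributed to on--off intermittency.
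\end{abstract}

\pacs{05.45.Xt, 05.45.-a, 05.40.-a}

\maketitle

Coupled oscillators seldom lose synchrony all at once. Near a synchronization boundary, stretches of locked motion (laminar phases) alternate with short failures, and the statistics of the laminar lengths are used to identify the mechanism. A familiar signature is the $-3/2$ power law of on--off intermittency~\cite{onoff}. In chaotic phase synchronization the failures are $2\pi$ slips of the phase difference, which for small detuning follow the type-I and eyelet laws~\cite{eyelet}.

For large detuning, Hramov, Koronovskii, Kurovskaya and Boccaletti discovered another scenario, ring intermittency~\cite{ring}. In the frame rotating with the drive, the response circulates on a ring with period $T$, and each turn that encloses the origin produces a slip. They treated the turns as independent trials with slip probability $p$, and fitted the dependence of $p$ on the coupling $\varepsilon$ to data. For the laminar length $\tau$ this gave
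\begin{equation}
\begin{gathered}
N(\tau)\propto(1-p)^{\tau/T},\qquad
\langle\tau\rangle=T-\frac{T}{\ln(1-p)},\\
p=(\varepsilon_c-\varepsilon)/(\varepsilon_c-\varepsilon_t).
\end{gathered}
\label{old}
\end{equation}
This description has since been applied to time scale synchronization~\cite{scales} and to coexisting types of intermittency~\cite{coexist}. To our knowledge, neither the independence of the turns nor the form of $p(\varepsilon)$ has been derived from the dynamics.

In this Letter we derive the joint statistics of all turns for a class of chaotic oscillators, and show that the turns are not independent. We obtain (I) a universal limit for the sequence of slips, (II) the distribution of laminar lengths, with sharp bounds on its decay rate, (III) the validity of that rate for arbitrarily long laminar phases, and (IV) a power law at large detuning.

Several ingredients are known. Gaussian fluctuations about an averaged motion over finite times go back to Khasminskii~\cite{khas}. Autoregressive Poincar\'e maps for cycles under white noise appear in Ref.~\cite{HM}, and cycle-by-cycle events of noisy oscillators in Ref.~\cite{Kar}. The eigenvalue method for the persistence of a Gaussian Markov sequence is that of Refs.~\cite{MBE,AK}. Here the forcing is deterministic, and the statistics are collected over infinite time.

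Our basic example is the drive--response pair
\begin{equation}
\begin{gathered}
z_d=(1+\xi_1)e^{i\varphi_d},\qquad \dot\varphi_d=\omega_d+\xi_2,\\
\dot z_r=(i\omega_r+1+\xi_3-|z_r|^2)z_r-i\varepsilon z_d ,
\end{gathered}
\label{pair}
\end{equation}
where $\xi=\xi(t/\delta)$ is a chaotic signal with time scale $\delta$. The variable $a=z_re^{-i\varphi_d}$, whose argument is minus the phase difference, obeys
\begin{equation}
\dot a=F(a,\varepsilon)+G(a,\varepsilon)\,\xi(t/\delta).
\label{sys}
\end{equation}
Here $F=-i\nu a+a-|a|^2a-i\varepsilon$, with $\nu=\omega_d-\omega_r$, gives the amplitude equation invoked in Ref.~\cite{ring}, and $G\xi=-i\varepsilon\xi_1-ia\xi_2+a\xi_3$. We treat Eq.~(\ref{sys}) for arbitrary smooth $F$ and $G$ on the plane, under three assumptions. Below, $c$ and $C$ denote positive constants independent of $\delta$.

First, $\xi$ is bounded, stationary and ergodic, and as $\delta\to0$
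\begin{equation}
\begin{gathered}
W_\delta(t)=\sqrt\delta\int_0^{t/\delta}\xi(s)\,ds\ \Rightarrow\ W(t),\\
E|W_\delta(t)|^2\le C|t|,
\end{gathered}
\label{wip}
\end{equation}
where $W$ is a Brownian motion with covariance matrix $\Sigma$, and $\Rightarrow$ is convergence in law of paths. This holds for centered H\"older observables on Axiom~A attractors with their physical measures, and on many nonuniformly hyperbolic ones~\cite{KM}.

Second, at some $\varepsilon=\varepsilon_0$ the field $F$ has a limit cycle through the origin, with period $T$ and Floquet multiplier $\mu=e^{-\gamma T}<1$. Near such a cycle there are smooth coordinates $\theta$ (mod $T$) and $\rho$ in which the flow of $F$ is $\dot\theta=1$, $\dot\rho=-\gamma\rho$~\cite{KR}. We put the origin at $\theta=\rho=0$ and take $\rho>0$ outside the cycle. Equation~(\ref{sys}) becomes
\begin{equation}
\begin{aligned}
\dot\theta&=1+(\varepsilon-\varepsilon_0)\tilde b+\tilde g\cdot\xi,\\
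\dot\rho&=-\gamma\rho+(\varepsilon-\varepsilon_0)b+g\cdot\xi,
\end{aligned}
\label{coord}
\end{equation}
with coefficients smooth in $(\theta,\rho,\varepsilon)$. We take $\sup|\xi|$ small enough that, for $\varepsilon$ near $\varepsilon_0$, an annulus $|\rho|\le\rho_0$ is trapping and $1/2\le\dot\theta\le2$ in it. This annulus is the ring. The required bound on $\xi$ does not depend on $\delta$.

Third, with $b(\theta)$ and $g(\theta)$ evaluated on the cycle, the numbers
\begin{equation}
B=\int_{-\infty}^0\! e^{\gamma\theta}b\,d\theta,\qquad
S^2=\int_{-\infty}^0\! e^{2\gamma\theta}g\cdot\Sigma g\,d\theta
\end{equation}
are nonzero. By Eq.~(\ref{coord}), $B$ is the speed at which the cycle crosses the origin as $\varepsilon$ varies. We orient $\varepsilon$ so that $B<0$, and write
\begin{equation}
\varepsilon=\varepsilon_0+hw,\qquad w=\sqrt\delta\,S/|B|,
\label{scale}
\end{equation}
keeping $h$ fixed as $\delta\to0$. The assumptions on the cycle are verified for the pair~(\ref{pair}) near the end of the Letter.

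We begin with the mechanism that links successive turns. Let $t_n$ be the passage times, at which $\theta=0$. The turn from $\theta=-T/2$ to $T/2$ is a graph over $\theta$. It can be deformed, without touching the origin, into the outer edge of the ring if $\rho(t_n)>0$ and into the inner edge if $\rho(t_n)<0$. A slip therefore occurs exactly when $\rho(t_n)>0$. The scaled displacement $R=\rho/(S\sqrt\delta)$ satisfies
\begin{equation}
\begin{gathered}
R(t)=e^{-\gamma(t-u)}R(u)+Z(u,t),\\
Z(u,t)=\int_u^t e^{-\gamma(t-s)}
\Big[\frac{hb}{|B|}\,ds+\frac{g\cdot dW_\delta}{S}\Big].
\end{gathered}
\label{duh}
\end{equation}
Along any trajectory in the ring, $g$ is Lipschitz in time uniformly in $\delta$, because $\dot a$ is bounded. Integration by parts thus gives the pathwise bound
\begin{multline}
|Z(u,t)|\le C\Big[1+e^{-\gamma(t-u)}|W_\delta(t)-W_\delta(u)|\\
+\int_u^te^{-\gamma(t-s)}|W_\delta(t)-W_\delta(s)|\,ds\Big].
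\label{bound}
\end{multline}

It also gives a continuity property. Suppose that, along a sequence $\delta\to0$, the values $\theta(u)$ and $R(u)$ converge and $W_\delta\to W$ locally uniformly. Then $\rho\to0$ by Eq.~(\ref{bound}), and the same integration by parts in the phase equation gives $\theta(t)-\theta(u)\to t-u$. The integrands in Eq.~(\ref{duh}) then converge uniformly with bounded Lipschitz constants, so the integrals converge. Thus $R$ tends locally uniformly to the \emph{limit process}, given by Eq.~(\ref{duh}) with $W$ in place of $W_\delta$ and with $b,g$ evaluated on the uniformly traversed cycle.

By a regime we mean a jointly stationary and ergodic pair $(a,\xi)$ that solves Eq.~(\ref{sys}) in the ring. Regimes exist by the Krylov--Bogolyubov argument, and we need no uniqueness. Choose any regime for each $\delta$. Letting $u\to-\infty$ in Eqs.~(\ref{duh}) and (\ref{bound}) gives $E|R(t)|\le C$. Hence $\theta(0)$, $W_\delta$ and $R(0),R(-1),\dots$ are jointly tight. By Skorokhod's representation and the continuity property, every subsequential limit has $\theta(t)=\theta_*+t$ and $R(t)=Z(-\infty,t)$.

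At finite $\delta$ the phase is correlated with the signal, so we must show that $\theta_*$ is independent of $W$. We use the idea of disjointness~\cite{Fur}. Let $\mathcal H_0$ be a bounded function of the increments of $W$ on a finite interval, and $\mathcal H_t$ its time translate. For $\omega\ne0$ a multiple of $2\pi/T$, joint stationarity gives
\[
E\big[e^{i\omega\theta_*}\mathcal H_0\big]
=E\Big[e^{i\omega\theta_*}\frac1L\int_0^Le^{i\omega t}\mathcal H_t\,dt\Big].
\]
Distant translates of $\mathcal H_0$ are independent, so the time average tends to zero in mean square as $L\to\infty$. The left side therefore vanishes, and $\theta_*$ is uniform and independent of $W$.

We can now condition on $\theta_*$. The variables $X_n=R(t_n)+h$ of the limit process are Wiener integrals with mean $0$ and variance $1$. Splitting the integral at $t_{n-1}$ gives
\begin{equation}
X_n=\mu X_{n-1}+\sqrt{1-\mu^2}\,\zeta_n ,
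\label{ar}
\end{equation}
with independent standard normal $\zeta_n$. Finally, counting per turn rather than per unit time reweights the stationary law by a factor proportional to $1/(t_1-t_0)$, where $t_0\le0<t_1$. This factor is bounded and tends to a constant, so the limit is unchanged. With the ergodic theorem we have proved:

(I) \emph{As $\delta\to0$, for any choice of regimes, the long-time frequency of each finite pattern of turns with and without slips tends to its probability in the stationary sequence~(\ref{ar}), where a slip is the event $X_n>h$. The duration of a turn tends to $T$ in mean.}

In particular $p=\Phi(-h)$, where $\Phi$ is the standard normal distribution function. We write $q=1-p$.

Next we find the distribution of the number $\ell$ of turns from one slip to the next. Let $Q_n$ be the probability that $X_1,\dots,X_n\le h$, with $Q_0=1$. Stationarity gives
\begin{equation}
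p\,P(\ell>n)=Q_n-Q_{n+1}\equiv D_n .
\label{D}
\end{equation}
On $L^2(d\Phi)$ the transition operator $M$ of the sequence~(\ref{ar}) acts on the orthonormal Hermite polynomials by $MH_j=\mu^jH_j$. Let $\Pi$ be multiplication by the indicator of $x\le h$, and let $A=M^{1/2}\Pi M^{1/2}$, so that
\[
A_{ij}=\mu^{(i+j)/2}\int_{-\infty}^hH_iH_j\,d\Phi .
\]
Since $M^{1/2}1=1$, we have $Q_n=\langle1,A^n1\rangle$ for all $n\ge0$. The operator $A$ is compact, $0\le A\le M$, and its integral kernel is strictly positive. Its eigenvalues therefore satisfy $\lambda_0>\lambda_1\ge\dots\ge0$ and $\lambda_j\le\mu^j$, and its orthonormal eigenfunctions $f_j$ can be chosen with $f_0>0$. The weights $m_j=\langle1,f_j\rangle^2$ sum to one, and $m_0>0$. Taking differences in Eq.~(\ref{D}) yields
\begin{equation}
P(\ell=n)=\frac1p\sum_{j\ge0}m_j(1-\lambda_j)^2\lambda_j^{\,n-1},\quad n\ge1 .
\label{mix}
\end{equation}
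The tail is proportional to $e^{k\tau}$, where $\tau=nT$ and $k=T^{-1}\ln\lambda_0$.

To compare $k$ with the rate in Eq.~(\ref{old}), expand $\Pi1$ in Hermite polynomials. This gives $Q_2\ge q^2+\mu\Phi'(h)^2$, and hence
\begin{equation}
\lambda_0\ge Q_2/Q_1>q,\qquad P(\ell=1)>p .
\label{low}
\end{equation}
The mean of $\ell$ is $1/p$, so the second inequality shows that $\ell$ is not geometric.

For an upper bound we use Nelson's hypercontractive inequality $\|M^{1/2}f\|_{1+1/\mu}\le\|f\|_2$~\cite{Nelson}, in the manner of Gaussian decoupling inequalities~\cite{KLS}. Together with H\"older's inequality it gives
\begin{equation}
\lambda_0=\|\Pi M^{1/2}\|^2\le q^{\alpha},\qquad
\alpha=\frac{1-\mu}{1+\mu}.
\label{up}
\end{equation}

Both bounds are sharp. As $h\to-\infty$, integrating the density of $(X_1,X_2)$ over $[h-1,h]^2$ gives $\ln Q_2\ge-h^2/(1+\mu)-O(|h|)$. Since $\ln q\sim-h^2/2$, Eqs.~(\ref{low}) and (\ref{up}) give $\ln\lambda_0\sim\alpha\ln q$.

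As $h\to+\infty$, put $\bar A=M-A$. Then $\|\bar A^{1/2}1\|^2=p$, and $\|\bar A\|\le p^\alpha$ by the argument for Eq.~(\ref{up}). Write $f_0=\sqrt{m_0}+f_\perp$ with $f_\perp$ orthogonal to $1$. We have
\[
p>1-\lambda_0\ge(1-\mu)\|f_\perp\|^2+\|\bar A^{1/2}f_0\|^2 .
\]
It follows that $\|f_\perp\|=O(\sqrt p)$ and $m_0\to1$, so $\|\bar A^{1/2}f_0\|=\sqrt p\,[1+o(1)]$. Hence $1-\lambda_0\sim p$. This proves:

(II) \emph{The limiting distribution of laminar lengths is~(\ref{mix}). It is never geometric, and its decay rate obeys}
\begin{equation}
\frac{1-\mu}{1+\mu}\le\frac{kT}{\ln(1-p)}<1 .
\label{ratio}
\end{equation}
\emph{At fixed $\mu$, the ratio tends to the upper bound as $p\to0$ and to the lower bound as $p\to1$.}

As $\mu\to0$, $A$ tends to $q$ times the projection on constants, and Eq.~(\ref{mix}) reduces to the exponential law in Eq.~(\ref{old}). At $p=1/2$ the Gaussian quadrant probability gives $P(\ell=1)=\frac12+\frac1\pi\arcsin\mu$. Thus $\mu$ can be read from the slip times alone, after which Eq.~(\ref{mix}) has no free parameter at any measured $p$.

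Result (I) lets $\delta\to0$ at fixed laminar length, so it does not determine the far tail at a given $\delta$. For that we assume that the signal has a notion of history, refining as time increases, with two properties.

(a) Two signals with the same history up to time $s$ differ by at most $Ce^{-c(s-s')}$ at times $s'\le s$.

(b) Conditionally on the history up to $s$, the signal $\xi(s+\cdot)$ satisfies~(\ref{wip}) for $t\ge0$, and $E|W_\delta(t)|^\kappa\le C_\kappa t^{\kappa/2}$ for every $\kappa\ge2$. Both hold uniformly in $s$ and in the history.

These properties hold for any centered H\"older observable on a mixing Axiom~A attractor of a $C^2$ diffeomorphism, iterated once per unit of $s$ with a uniform clock offset. The history consists of the offset and the past symbols of a Markov partition, and (a) is hyperbolicity. For (b), replace the past and the next $n$ symbols by a fixed admissible choice. This changes all future integrals of $\xi$ by $O(n)$. The conditional law of the remaining symbols has a density, relative to their unconditional law, that tends to $1$ uniformly as $n\to\infty$~\cite{Bowen}. So (b) follows from the unconditional limit and moment bounds~\cite{KM}.

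(III) \emph{Assume (a) and (b), and fix $h$ and $\eta>0$. Start the response at any fixed point of the ring, and let $\mathcal Q(u,t)$ be the probability of no slip in $[u,u+t]$. For every sufficiently small $\delta$ there is $C_\delta$ such that}
\begin{equation}
C_\delta^{-1}e^{(k-\eta)t}\le\mathcal Q(u,t)\le C_\delta e^{(k+\eta)t}
\label{tail}
\end{equation}
\emph{for all $t\ge0$ and $u\ge C_\delta$.}

In a steady state $\mathcal Q=\langle(\tau-t)_+\rangle/\langle\tau\rangle$ is the integrated tail of the laminar lengths. To prove~(\ref{tail}), we first make two estimates for the limit process on $[0,L]$, with $L\ge3T$. It starts at an arbitrary phase with $R(0)=x$, and $Z$ is Gaussian with bounded mean and variance. The constants in these two estimates do not depend on $L$.

Let $\mathcal E$ be the event that $R\le0$ at all passages in $(0,L)$. At the first passage after time $T+\gamma^{-1}\ln(1+|x|)$, the variable $R+h$ has bounded mean and a variance in $[1-\mu^2,1]$. Its density relative to $d\Phi$ is therefore bounded in $L^2(d\Phi)$. Each later slip-free passage applies $\Pi M\Pi$, whose norm is $\lambda_0$. Hence $P(\mathcal E)\le C(1+|x|)^{|k|/\gamma}e^{kL}$.

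Fix $\kappa>\max(2,|k|/\gamma)$ and put $V(x)=1+|x|^\kappa$. Inserting $R(L)=e^{-\gamma L}x+Z$, and treating $|Z|\le L$ and $|Z|>L$ separately, we get
\begin{equation}
E\big[1_{\mathcal E}V(R(L))\big]\le C_1(1+L)^\kappa e^{kL}V(x).
\label{blockup}
\end{equation}

For the second estimate choose $d$ so that $P(|Z|<\mu d)\ge1/2$ over every time interval. Put $I=(-4d/\mu,-d)$ and $J=[-3d/\mu,-2d/\mu]$, and let $x\in\bar I$. With probability at least $1/2$, $R$ is negative and bounded at the first passage. At the second passage it then has a density bounded below on $J$. Continuing for $n$ more passages without a slip, and ending in $J$, has probability at least
\[
c\,\langle1_{J+h},(\Pi M\Pi)^n1_{J+h}\rangle\ge c'\lambda_0^n .
\]
This holds because $\Pi M\Pi\ge0$ and its top eigenfunction $\Pi M^{1/2}f_0$ is positive on $J+h$. From $J$ at the last passage, $R(L)\in I$ with probability at least $1/2$. Let $\mathcal E'$ be the event that $R<0$ at all passages in $[0,L]$ and $R(L)\in I$. We have shown that
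\begin{equation}
P(\mathcal E')\ge c_1e^{kL}\qquad(x\in\bar I).
\label{blocklow}
\end{equation}
Now fix $L$ so large that $C_1(1+L)^\kappa$, $2^\kappa$ and $1/c_1$ are all less than $e^{\eta L}/2$.

Return to $\delta>0$, and cut time into blocks $[u_{j-1},u_j]$ with $u_j=u+jL$. Let $\mathcal F_j$ be the history up to $s=u_j/\delta$. By (a) and Gronwall's inequality, two trajectories with the same $\mathcal F_j$ differ at any $t\le u_j$ by at most
\[
C\int_0^te^{C(t-t')}e^{-c(u_j-t')/\delta}\,dt'=O(\delta).
\]
So $\mathcal F_j$ fixes the entire past of $(\theta,R)$ to within $O(\sqrt\delta)$. Let $V_j$ be the essential supremum of $V(R(u_j))$ given $\mathcal F_j$. Set $\chi_j=1$ if block $j$ is slip-free with positive probability given $\mathcal F_j$, and $\chi_j=0$ otherwise. We claim that, for small $\delta$,
\begin{equation}
E(\chi_{j+1}V_{j+1}\,|\,\mathcal F_j)\le e^{(k+\eta)L}V_j .
\label{drift}
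\end{equation}

By Eqs.~(\ref{duh}), (\ref{bound}) and (b), the left side is at most $2^\kappa e^{-\kappa\gamma L}V_j+C$. This proves the claim when $V_j$ exceeds a constant independent of $\delta$. Suppose it failed for bounded $V_j$ along a sequence of histories with $\delta\to0$. Pass to a subsequence along which the initial phase and displacement of the block converge. By (b) and the continuity property, the block converges in law to the limit process. Outside $\mathcal E$ all nearby trajectories slip, so $\limsup\chi_{j+1}\le1_{\mathcal E}$. The higher moments in (b) make $V_{j+1}$ uniformly integrable. Equation~(\ref{blockup}) then gives a contradiction.

Iterating Eq.~(\ref{drift}), with $1\le V_j\le C\delta^{-\kappa/2}$, proves the upper bound in~(\ref{tail}).

For the lower bound, call $\mathcal F_j$ good if it almost surely forces block $j$ to be slip-free and $R(u_j)\in I$. For $j=0$ require only $R(u_0)\in I$. The conditions defining $\mathcal E'$ are open. The same subsequence argument, now with Eq.~(\ref{blocklow}), shows that a good history is followed by a good one with probability at least $e^{(k-\eta)L}$.

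It remains to start the iteration. For large $u$, Eqs.~(\ref{duh}) and (\ref{bound}) give $E|R(u-T)|\le C$. From a bounded start, the limit process after time $T$ is Gaussian with bounded mean and variance bounded away from zero. So $\mathcal F_0$ is good with probability bounded below. Multiplying these probabilities completes the proof of (III).

We turn to the mean laminar length. It equals the mean duration of a turn divided by the fraction of turns that slip. Result (I) therefore gives, as $\delta\to0$,
\begin{equation}
p=\Phi\Big(\frac{\varepsilon_0-\varepsilon}{w}\Big),\qquad
\langle\tau\rangle=\frac{T}{\Phi\big((\varepsilon_0-\varepsilon)/w\big)},
\label{mean}
\end{equation}
where the width $w$ is fixed by Eq.~(\ref{scale}) and needs no fit. The mean in Eq.~(\ref{old}) exceeds $T/p$ because it treats $\ell$ as a continuous variable. A linear law for $p$ appears as the tangent to Eq.~(\ref{mean}) at $p=1/2$, with apparent thresholds $\varepsilon_0\pm w\sqrt{\pi/2}$. Intermittency continues beyond both of them.

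Finally we consider the pair~(\ref{pair}) at large detuning $\nu$, using standard averaging. Put $\sigma=\varepsilon/\nu$ and $a=-\sigma+re^{-i\psi}$, so that the origin is at $\psi=0$, $r=\sigma$. For $\xi=0$ we have $\dot\psi=\nu+O(1)$ and
\[
\dot r=(1-\sigma^2-r^2+2\sigma r\cos\psi)(r-\sigma\cos\psi).
\]
The return map to $\psi=0$ is
\[
r\mapsto r+\frac{2\pi}{\nu}\big[r(1-2\sigma^2-r^2)+O(\nu^{-1})\big],
\]
with a smooth remainder. It has a stable fixed point $r_*=\sqrt{1-2\sigma^2}+O(\nu^{-1})$. The function $r_*-\sigma$ has a simple zero at $\sigma=1/\sqrt3+O(\nu^{-1})$, with slope $-3+O(\nu^{-1})$. So the required cycle exists for all large $\nu$.

Normalize $\partial_r\rho=1$ at the origin. Then $B\simeq-3/\nu$ and $\gamma\simeq2/3$. Radial perturbations change by a factor $1+O(\nu^{-1})$ during a turn, so $\nabla\rho=\nabla r+O(\nu^{-1})$ on the cycle and $g=(\varepsilon_0\sin\psi,0,0)+O(1)$. If $\Sigma_{11}>0$, then $S^2\simeq\varepsilon_0^2\Sigma_{11}/(4\gamma)>0$. To leading order in $1/\nu$,
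\begin{equation}
\begin{gathered}
\varepsilon_0\simeq\frac{\nu}{\sqrt3},\qquad T\simeq\frac{2\pi}{\nu},\qquad
w\simeq\nu^2\sqrt{\frac{\delta\,\Sigma_{11}}{72}},\\
\beta\equiv-\ln\mu\simeq\frac{4\pi}{3\nu}.
\end{gathered}
\label{const}
\end{equation}
Large detuning thus drives $\mu$ to $1$, the opposite of the limit in which the turns are independent.

Let us evaluate the law~(\ref{mix}) as $\beta\to0$ at fixed $h$. With a standard Brownian motion $\mathcal B$ independent of $X_0$, we may write $X_j=e^{-\beta j}[X_0+\mathcal B(e^{2\beta j}-1)]$. Then
\begin{gather*}
\sum_{j=1}^nD_j=Q_1-Q_{n+1}=E[\Phi(h)-\Phi(h-Y_n)],\\
Y_n=\max_{0\le j\le n}\big[\mathcal B(e^{2\beta j}-1)-h(e^{\beta j}-1)\big].
\end{gather*}

Suppose first that $n\beta\to0$. Brownian scaling and path continuity give $EY_n^2=O(n\beta)$ and
\[
EY_n=\sqrt{2\beta}\,E\max_{0\le j\le n}\mathcal B(j)+o(\sqrt{n\beta}).
\]
By Kac's formula~\cite{Kac}, the expected maximum is $\sum_{j=1}^nE[\mathcal B(j)_+]/j=\sum_{j=1}^n(2\pi j)^{-1/2}$. Therefore
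\begin{equation}
\sum_{j=1}^nD_j\sim\Phi'(h)\sqrt{\beta/\pi}\,\sum_{j=1}^nj^{-1/2}.
\label{sum}
\end{equation}
For bounded $n$, subtraction gives $D_n\sim\Phi'(h)\sqrt{\beta/(\pi n)}$. For $n\to\infty$ the same conclusion follows from monotonicity. Indeed, $D_n$ lies between its averages over $[n,(1+\eta)n]$ and $[(1-\eta)n,n]$, both of which are given by Eq.~(\ref{sum}), and we let $\eta\to0$.

Suppose next that $n\beta\to s>0$. The $X_j$ are samples, at spacing $\beta$, of the stationary Ornstein--Uhlenbeck process $U$ with correlation $e^{-|s|}$. Hence $Q_n\to K_h(s)=P(\max_{[0,s]}U\le h)$. This function is smooth for $s>0$, being a limit of the Laplace transforms $\sum_jm_j\lambda_j^{s/\beta}$. The same monotonicity argument gives $D_n/\beta\to-K_h'(s)$. Since $P(\ell>n\,|\,\ell>1)=D_n/D_1$, we obtain:

(IV) \emph{In the law~(\ref{mix}), let $\beta\to0$ at fixed $h$, with $n\ge1$ and $n\beta\to s\in[0,\infty)$. Then}
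\begin{equation}
\sqrt n\,P(\ell>n\,|\,\ell>1)\to\Psi_h(s),
\label{power}
\end{equation}
\emph{where $\Psi_h(0)=1$ and $\Psi_h(s)=-\sqrt{\pi s}\,K_h'(s)/\Phi'(h)$ for $s>0$.}

For each fixed $n$ the limiting probability is exactly $n^{-1/2}$, whatever the value of $h$. By Eq.~(\ref{mix}), $P(\ell=n)$ is decreasing, so one more use of monotonicity gives
\begin{equation}
P(\ell=n\,|\,\ell>1)\sim\tfrac12\,n^{-3/2},\qquad 1\ll n\ll1/\beta .
\end{equation}
At $p=1/2$ the classical formula $K_0(s)=\pi^{-1}\arcsin e^{-s}$~\cite{Slepian} gives the whole crossover in closed form, $\Psi_0(s)=\sqrt{2s/(e^{2s}-1)}$. Also, $P(\ell>1)=D_1/p$ is of order $\sqrt\beta$. At large detuning the slips therefore arrive in long trains, separated by laminar phases with the on--off exponent. By Eq.~(\ref{const}), the power law extends over a number of turns proportional to $\nu$.

In conclusion, we have derived the laws of ring intermittency for the class of systems~(\ref{sys}), without assuming independent turns or fitting the slip probability. The chaotic signal enters the limiting laws only through the width $w$. The Floquet multiplier of the ring selects a member of a family of distributions, which runs from the exponential law of Ref.~\cite{ring} at $\mu\to0$ to a $-3/2$ law at $\mu\to1$. An exponent $-3/2$ in measured data thus does not exclude the ring mechanism.

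The results require fast fluctuations and fixed $h$, and in (IV) the limit $\delta\to0$ is taken first. They do not describe the extreme coupling at which the very last slip disappears. We have not verified the assumptions for the R\"ossler pair of Ref.~\cite{ring}, whose reported exponential distributions are consistent with a small multiplier. The new effects should be most visible where the ring attracts weakly, as in strongly detuned quasiharmonic generators.

\end{document}
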